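\documentclass[leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{eucal}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{theom}[dfn]{Theorem}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{ex}[dfn]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ch}{\sf ch}
\DeclareMathOperator{\tr}{\sf tr}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{{\sf SL}(2,\mathbb{Z})}
\newcommand{\e}{\mathbf{e}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Dt}{{\sf D}_{\tau}}
\newcommand{\Du}{{\sf D}_{u}}
\newcommand{\sH}{{\sf H}}
\newcommand{\sW}{{\sf W}}
\newcommand{\sj}{{\sf j}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
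\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}

\title[One-point functions for the $\mathcal{N}=2$ SCA]
{One-point functions on the torus for the $\mathcal{N}=2$ superconformal algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all one-point functions on the torus for the simple $\mathcal{N}=2$ vertex operator superalgebra of central charge $3(1-2p'/p)$, for all coprime $p\geq2$, $p'\geq1$ and all four spin structures. They form an infinite-dimensional space if $p'\geq2$. We prove that each of them is a normally convergent series of trace functions of simple modules, and we decompose the action of $\SL$. As a consequence, Sato's modular transformation law for characters extends to arbitrary insertions, and its integral term can be removed by a canonical holomorphic correction.
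\end{abstract}

\maketitle

\section{Introduction}

The modular invariance theorem of Y.~Zhu \cite{Zhu} goes well beyond characters. To a rational, $C_{2}$-cofinite vertex operator algebra it attaches a space of one-point functions on the torus, on which $\SL$ acts. It then asserts that this space is spanned by the trace functions of the simple modules, with an arbitrary vector inserted. The theorem has been extended to vertex operator superalgebras (VOSAs) in \cite{DZ}, to irrational $C_{2}$-cofinite algebras in \cite{Mi04}, and recently to a large class of quasi-lisse vertex algebras by T.~Arakawa, J.~van Ekeren, and H.~Li \cite{AEL} (see also \cite{AK}, \cite{SYZ}). In all of these works the space of one-point functions is finite dimensional.

In this paper we prove the whole of Zhu's theorem for a family in which finite dimensionality fails. Let $L_{c}$ be the simple $\mathcal{N}=2$ VOSA of central charge
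$$c=3\left(1-\frac{2p'}{p}\right),\qquad p\geq2,\quad p'\geq1,\quad\gcd(p,p')=1.$$
If $p'\geq2$, it has continuous families of \emph{typical} simple modules in addition to the \emph{atypical} ones. R.~Sato \cite{Sato} showed that the $S$-transform of an atypical character is a finite sum of atypical characters, indexed by a set $\sS$ of size $p(p-1)/2$, plus an integral of typical characters. His theorem concerns characters only, and it leaves the space of one-point functions undetermined.

For a spin structure $\sigma$, let $\cC_{\sigma}$ be the space of one-point functions $Z(v;\tau,u)$, where $v\in L_{c}$ and $(\tau,u)\in\HH\times\C$ (Definition \ref{def:C}). Let $\bA^{\sigma}_{\nu}$ denote the atypical trace functions. Our results are the following.
\begin{enumerate}
\item \emph{Completeness} (Theorem \ref{thm:main}). We have
$$\cC_{\sigma}=\cT_{\sigma}\oplus\bigoplus_{\nu\in\sS}\C\bA^{\sigma}_{\nu},$$
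where $\cT_{\sigma}$ consists of the sums of normally convergent series of typical trace functions. Setting $u=0$ identifies $\cC_{\sigma}$ with the space of one-point functions without the variable $u$.
\item \emph{The action of $\SL$} (Theorem \ref{thm:split}). There is a canonical $\SL$-equivariant decomposition
$$\cC_{\sigma}\cong\cF_{\sigma}\oplus\bigoplus_{k}\cO_{k},\qquad\dim\cF_{\sigma}=\frac{p(p-1)}{2}.$$
Here $k$ runs over $(p-1)(p'-1)$ consecutive integers, and $\cO_{k}$ is the space of all holomorphic functions on $\HH$ with the action of weight $k$. The representation $\bigoplus_{\sigma}\cF_{\sigma}$ is unitary and factors through ${\sf SL}(2,\Z/8p\Z)$.
\item \emph{The transformation law} (Theorem \ref{thm:S}). Sato's law holds with any $v\in L_{c}$ inserted. After a canonical series of typical trace functions is added to each $\bA^{\sigma}_{\nu}$, it holds \emph{without the integral term}.
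\item \emph{Sharpness} (Theorem \ref{thm:sharp}). If $p'\geq2$, no non-zero finite-dimensional space of one-point functions is stable under both $\SL$ and $u\mapsto u+1$.
\end{enumerate}
The main step is to show that the two differential equations coming from the singular vector have a common right factor, which is a polynomial in a heat operator. This factor accounts for the typical modules. The two cofactors form a system of rank $p(p-1)/2$, which accounts for the atypical ones.

We close the introduction by comparing these results with earlier work.
\begin{itemize}
\item For $p'=1$ the algebra is rational and $C_{2}$-cofinite, and $\cT_{\sigma}=0$. This case is covered by \cite{DZ} and \cite{HE}. The two differential equations were studied in this case by M.~Gaberdiel and C.~Keller \cite{GK}.
\item From representation theory we use the classification of simple modules \cite{Ad}, their characters \cite{FSST}, \cite{Sato} (see also \cite{CLRW}), and the description of Zhu's algebra, conjectured in \cite{EG} and proved in \cite{KS}.
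\item The Jacobi covariance in \S\ref{sec:jacobi} is of a standard kind; see \cite{Mi00}, \cite{HE}, \cite{AEL}. Given this covariance, passing from characters to insertions in (3) is not difficult. We nevertheless derive the kernel anew, since we find a different sign (Remark \ref{rem:sign}).
\item Atypical characters are Appell--Lerch sums \cite{STT}. V.~Kac and M.~Wakimoto \cite{KW} made a family of them modular by adding the non-holomorphic corrections of S.~Zwegers \cite{Zw}. Our correction is holomorphic and is itself a one-point function, but by (4) it cannot preserve the elliptic transformation law. Polynomials in a heat operator also occur in the rank--crank equations of \cite{AG} and \cite{Zw10}, which correspond to $p=2$.
\item We insert only vectors of $L_{c}$ and do not treat traces of intertwining operators. For fusion rules we refer to \cite{CLRW} and \cite{NORW}.
\end{itemize}

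\section{Preliminaries}

\subsection{Notation}

We put $a:=p'/p$, so that $c=3(1-2a)$, and
$$K:=\{(r,s)\in\Z^{2}\mid1\leq r\leq p-1,\ 1\leq s\leq p'-1,\ rp'+sp\leq pp'\}.$$
Its cardinality is $d:=(p-1)(p'-1)/2$. We write $\e(x):=e^{2\pi ix}$, $q^{x}:=\e(x\tau)$, $z^{x}:=\e(xu)$, $\Dt:=\frac{1}{2\pi i}\partial_{\tau}$, and $\Du:=\frac{1}{2\pi i}\partial_{u}$. The ring of holomorphic functions on $\HH$ is denoted by $\cO$, and $\eta$ is Dedekind's function.

A \emph{spin structure} is a pair $\sigma=(\eps,\eps')\in\{0,1\}^{2}$. We set
$$\vartheta_{\sigma}(u):=z^{\frac{\eps}{2}}q^{\frac{\eps}{8}}\prod_{n>0}(1-q^{n})\bigl(1+(-1)^{\eps'}zq^{n-\frac{1-\eps}{2}}\bigr)\bigl(1+(-1)^{\eps'}z^{-1}q^{n-\frac{1+\eps}{2}}\bigr).$$
Its zeros are simple and lie at $u=\alpha\tau+\beta$, where
$$(\alpha,\beta)\in\Gamma_{\sigma}:=\bigl(\Z+\tfrac{1-\eps}{2}\bigr)\times\bigl(\Z+\tfrac{1-\eps'}{2}\bigr).$$
For $\gamma\in\SL$ we define $\sigma\gamma$ by $\Gamma_{\sigma\gamma}=\Gamma_{\sigma}\gamma$, regarding $(\alpha,\beta)$ as a row vector.

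\subsection{The $\mathcal{N}=2$ vertex operator superalgebra}

Let $V_{c}$ be the universal $\mathcal{N}=2$ VOSA, with generators $\mathbf{L},\mathbf{J},\mathbf{G}^{\pm}$ normalized as in \cite[\S2]{Sato}, and let $L_{c}$ be its simple quotient. The eigenvalue of $J_{0}$ is called the charge. We use Zhu's isomorphic structure $Y[v,w]:=Y(e^{wL_{0}}v,e^{w}-1)$, whose conformal vector is $\mathbf{L}-\frac{c}{24}\vac$. For a Laurent series $f(w)$, put
$$L(f):=\Res_{w}f(w)Y\bigl[\mathbf{L}-\tfrac{c}{24}\vac,w\bigr],$$
and define $J(f)$ and $G^{\pm}(f)$ in the same way from $\mathbf{J}$ and $\mathbf{G}^{\pm}$. The operators $L[n]:=L(w^{n+1})$, $J[n]:=J(w^{n})$, and $G^{\pm}[r]:=G^{\pm}(w^{r+1/2})$ satisfy the Neveu--Schwarz $\mathcal{N}=2$ relations. In particular,
\begin{equation}\label{eq:comm}
\begin{gathered}
[J(f),J(g)]=\tfrac{c}{3}\Res f'g,\qquad[J(f),L(g)]=J(f'g),\\
[J(f),G^{\pm}(g)]=\pm G^{\pm}(fg).
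\end{gathered}
\end{equation}
The operators $L_{0}$ and $L[0]$ define the same increasing filtration by weight.

\subsection{Simple modules and their characters}

For $1\leq r\leq p-1$ and $s\in\Z$, put
$$\lambda_{r,s}:=\frac{r-1}{2}-\frac{s}{2a},\qquad\Delta_{r,s}:=\frac{(ar-s)^{2}-a^{2}}{4a},\qquad e_{\lambda}:=q^{-a\lambda^{2}}z^{2a\lambda}\quad(\lambda\in\C).$$
To a triple $\nu=(r,s;\theta)$ with $\theta\in\Z$ we attach the numbers
$$\alpha_{1}:=-\theta-\frac12,\qquad\alpha_{2}:=r-\theta-\frac12,\qquad\lambda_{\nu}:=\lambda_{r,s}-\theta=\frac{\alpha_{1}+\alpha_{2}}{2}-\frac{s}{2a}$$
and the functions
\begin{align}
\chi_{r,s}&:=\frac{1}{\eta}\Bigl(\sum_{\alpha\in\alpha_{1}+p\Z}-\sum_{\alpha\in\alpha_{2}+p\Z}\Bigr)q^{a(\lambda_{\nu}-\alpha)^{2}},\notag\\
A_{\nu}&:=\frac{e_{\lambda_{\nu}}}{\eta}\Bigl(\sum_{\alpha\in\alpha_{1}+p\Z}-\sum_{\alpha\in\alpha_{2}+p\Z}\Bigr)\frac{q^{a(\lambda_{\nu}-\alpha)^{2}}}{1+zq^{-\alpha}}.\label{eq:A}
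\end{align}
The first does not depend on $\theta$. The $\chi_{\mu}$ with $\mu\in K$ are the characters of the $(p,p')$ Virasoro minimal model, and every $\chi_{r,s}$ is $0$ or $\pm\chi_{\mu}$ for some $\mu\in K$.

\begin{theom}[{\cite{Ad}, \cite{FSST}, \cite[\S\S2--4]{Sato}}]\label{thm:char}
The simple highest weight $L_{c}$-modules are the following, where $\ch M:=\tr_{M}z^{J_{0}}q^{L_{0}-c/24}$.
\begin{enumerate}
\item[(T)] The typical modules $\mathcal{L}_{\mu;\lambda}$ of highest weight $(h,j)=(\Delta_{\mu}-a\lambda^{2},2a\lambda)$, for $\mu=(r,s)\in K$ and $\lambda\notin\{\lambda_{r,s},\lambda_{p-r,p'-s}\}+\Z$. Their characters are $\vartheta_{0,0}\,\eta^{-2}\chi_{\mu}e_{\lambda}$.
\item[(A)] The atypical modules $\mathcal{L}_{\nu}$, for $\nu=(r,s;\theta)$ with $0\leq s\leq p'-1$. Here $\mathcal{L}_{\nu}$ is the spectral flow by $\theta$ of the simple module of highest weight $(a\lambda_{r,s},2a\lambda_{r,s})$. Their characters are $\vartheta_{0,0}\,\eta^{-2}A_{\nu}$.
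\end{enumerate}
\end{theom}

The \emph{discrete spectrum} of \cite[\S4.3]{Sato} can be written as
$$\sS:=\{\nu=(r,s;\theta)\mid1\leq r\leq p-1,\ 0\leq s\leq p'-1,\ 0\leq2a\lambda_{\nu}<1\}.$$

\begin{lem}\label{lem:S}
The map $\nu\mapsto\{\alpha_{1},\alpha_{2}\}\bmod p$ is a bijection from $\sS$ onto the set of two-element subsets of $(\Z+\frac12)/p\Z$.
\end{lem}

\begin{proof}
The conditions defining $\sS$ say that $0<\alpha_{2}-\alpha_{1}<p$, $s=\lfloor a(\alpha_{1}+\alpha_{2})\rfloor$, and $0\leq\alpha_{1}+\alpha_{2}<p$. The pairs with $0<\alpha_{2}-\alpha_{1}<p$ that represent a given subset form one orbit of the map $(\alpha_{1},\alpha_{2})\mapsto(\alpha_{2},\alpha_{1}+p)$, which raises the sum by $p$.
\end{proof}

\subsection{Zhu's algebra}

For $v\in V_{c}$, let $o(v)$ be its zero mode. Let $\pi_{v}(h,j)$ be the polynomial by which $o(v)$ acts on a highest weight vector of weight $(h,j)$.

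\begin{theom}[{\cite[Theorems 1.2 and 1.3, \S4.2]{KS}, \cite[Theorems 7.1 and 7.2]{Ad}}]\label{thm:zhu}
The maximal ideal of $V_{c}$ is generated by a singular vector $\mathcal{N}_{1}$ of weight $(p-1)p'$ and charge $0$. Put $\mathcal{N}_{2}:=G^{+}_{-1/2}G^{-}_{-1/2}\mathcal{N}_{1}$ and $\pi_{i}:=\pi_{\mathcal{N}_{i}}$. Then Zhu's algebra of $L_{c}$ is $\C[h,j]/(\pi_{1},\pi_{2})$. The common zeros of $\pi_{1}$ and $\pi_{2}$ are
\begin{enumerate}
\item the $d$ parabolas $h+j^{2}/4a=\Delta_{\mu}$ for $\mu\in K$, and
\item the $p(p-1)/2$ points $(\Delta_{r,0}-a\lambda^{2},2a\lambda)$, where $1\leq r\leq p-1$ and $\lambda=\lambda_{r,0}-\theta$ with $\theta\in\{0,\dots,r-1\}$.
\end{enumerate}
\end{theom}

Since $p$ and $p'$ are coprime, the parabolas are distinct and contain none of the points in (2).

\section{One-point functions on the torus}

\subsection{Definition}

Fix $(\tau,u)$ and $(\alpha,\beta)\in\Gamma_{\sigma}$. We consider meromorphic functions $f(w)$ with poles only in the lattice $2\pi i(\Z+\Z\tau)$. Let $\cE$ be the space of the elliptic ones, and $\cE^{\pm}_{\sigma}$ the space of those with
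$$f(w+2\pi i)=\e(\alpha)f(w),\qquad f(w+2\pi i\tau)=\e(\beta\pm u)f(w).$$
Put
$$\zeta(w):=\partial_{w}\log\vartheta_{1,1}\bigl(\tfrac{w}{2\pi i}\bigr),\qquad
\psi_{\pm}(w):=\frac{\vartheta_{1,1}'(0)\,\vartheta_{\sigma}(\frac{w}{2\pi i}\mp u)}{2\pi i\,\vartheta_{\sigma}(\mp u)\,\vartheta_{1,1}(\frac{w}{2\pi i})}.$$
Both are of the form $w^{-1}+O(1)$, and
$$\zeta(w+2\pi i)=\zeta(w),\qquad\zeta(w+2\pi i\tau)=\zeta(w)-1.$$
The functions $1,\zeta',\zeta'',\dots$ form a basis of $\cE$. If $\vartheta_{\sigma}(u)\neq0$, then $\psi_{\pm},\psi_{\pm}',\dots$ form a basis of $\cE^{\pm}_{\sigma}$. We identify each function with its Laurent expansion at $w=0$. Note that $\Res f=0$ for $f\in\cE$.

\begin{dfn}\label{def:C}
A \emph{one-point function} of spin structure $\sigma$ is a linear map $v\mapsto Z(v)=Z(v;\tau,u)$ from $L_{c}$ to the holomorphic functions on $\HH\times\C$ such that, for all $v$ and at every point with $\vartheta_{\sigma}(u)\neq0$,
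\begin{enumerate}
\item[(C1)] $Z(J(f)v)=Z(L(f)v)=0$ for $f\in\cE$,
\item[(C2)] $Z(G^{\pm}(f)v)=0$ for $f\in\cE^{\pm}_{\sigma}$,
\item[(C3)] $\Dt Z(v)=Z(L(\zeta)v)$,
\item[(C4)] $\Du Z(v)=Z(J(\zeta)v)$.
\end{enumerate}
We denote their space by $\cC_{\sigma}$. We denote by $\cC^{0}_{\sigma}$ the space of linear maps $L_{c}\to\cO$ that satisfy (C1)--(C3) at $u=0$, whether or not $\vartheta_{\sigma}(0)$ vanishes.
\end{dfn}

Setting $u=0$ maps $\cC_{\sigma}$ to $\cC_{\sigma}^{0}$. Only (C2) for $\sigma=(1,1)$ needs a comment. In that case $\psi_{\pm}=\mp(2\pi iu)^{-1}+\zeta+O(u)$, so $1,\zeta',\zeta'',\dots$ are the limits of $\mp2\pi iu\psi_{\pm},\psi_{\pm}',\psi_{\pm}'',\dots$.

A \emph{formal one-point function} is a linear map $L_{c}\to\cO[[u]]$ satisfying (C1)--(C4) in $\cO((u))$, where (C2) is imposed for $f=\psi_{\pm},\psi_{\pm}',\dots$. The next lemma is proved in Appendix \ref{app:A}. Expansion in $u$ goes back to M.~Miyamoto \cite{Mi00}.

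\begin{lem}\label{lem:formal}
Every element of $\cC^{0}_{\sigma}$ is the value at $u=0$ of a unique formal one-point function.
\end{lem}

\subsection{Action of the Jacobi group}\label{sec:jacobi}

For $\gamma=\left(\begin{smallmatrix}\gamma_{1}&\gamma_{2}\\\gamma_{3}&\gamma_{4}\end{smallmatrix}\right)\in\SL$, $\sj:=\gamma_{3}\tau+\gamma_{4}$, and $\alpha,\beta\in\frac12\Z$, we define
\begin{align*}
(Z|\gamma)(v;\tau,u)&:=\e\Bigl(-\frac{c\gamma_{3}u^{2}}{6\sj}\Bigr)Z\Bigl(e^{-\gamma_{3}uJ[1]}\,\sj^{-L[0]}v;\gamma\tau,\frac{u}{\sj}\Bigr),\\
(Z|[\alpha,\beta])(v;\tau,u)&:=q^{\frac{c\alpha^{2}}{6}}z^{\frac{c\alpha}{3}}Z\bigl(e^{\alpha J[1]}v;\tau,u+\alpha\tau+\beta\bigr).
\end{align*}
The branch of $\sj^{1/2}$ does not matter. Indeed, vectors of non-integral weight have odd charge, and $Z$ kills vectors of non-zero charge by (C1) with $f=1$. The following is also proved in Appendix \ref{app:A}.

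\begin{lem}\label{lem:cov}
If $Z\in\cC_{\sigma}$, then $Z|\gamma\in\cC_{\sigma\gamma}$ and $Z|[\alpha,\beta]\in\cC_{\sigma'}$, where $\Gamma_{\sigma'}=\Gamma_{\sigma}-(\alpha,\beta)$.
\end{lem}

\subsection{Reduction to characters}

Let $R_{\sigma}$ be the ring of holomorphic functions on $\HH\times\C$ with $\vartheta_{\sigma}$ inverted. Since $\vartheta_{\sigma}$ is $u^{\eps\eps'}$ times a unit of $\cO[[u]]$, we have $R_{\sigma}\subset\cO((u))$. We filter the ring $\cD:=R_{\sigma}[\Dt,\Du]$ of differential operators by $\deg\Dt=2$ and $\deg\Du=1$. Its associated graded ring is $R_{\sigma}[h,j]$, where $h$ and $j$ are the symbols of $\Dt$ and $\Du$. Polynomials in $h,j$ are graded accordingly.

\begin{lem}\label{lem:red}
Let $v\in V_{c}$ have weight at most $k$. There is $P_{v}\in\cD$ of degree at most $k$ such that $Z(v)=P_{v}Z(\vac)$ for every $Z$ on $V_{c}$ satisfying (C1)--(C4). The part of degree $k$ of $P_{v}$ is a polynomial $\bar v\in\C[h,j]$ independent of $\sigma$.
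\end{lem}

\begin{proof}
We use induction on $k$. Take a Poincar\'e--Birkhoff--Witt basis in the modes $L[-n]$ ($n\geq2$), $J[-n]$ ($n\geq1$), $G^{\pm}[-r]$ ($r\geq\frac32$), with $L[-2]$ and $J[-1]$ placed on the right. Let $v$ be a basis vector of weight $k$.

If $v$ begins with a mode other than $L[-2]$ and $J[-1]$, that mode is a multiple of the leading term of one of $L(\zeta^{(m)})$, $J(\zeta^{(m)})$ with $m\geq1$, or $G^{\pm}(\psi_{\pm}^{(m)})$ with $m\geq0$. By (C1) and (C2), $Z(v)$ is an $R_{\sigma}$-linear combination of values on vectors of smaller weight, and $\bar v=0$. Otherwise $v=L[-2]^{m}J[-1]^{n}\vac$. Since $L[-2]$ and $J[-1]$ are the leading terms of $L(\zeta)$ and $J(\zeta)$, (C3) and (C4) give the claim with $\bar v=h^{m}j^{n}$.
\end{proof}

Hence a one-point function, formal or not, is determined by its \emph{reduced character}
$$F_{Z}:=\eta^{2}Z(\vac)/\vartheta_{\sigma}.$$
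Identities between one-point functions can therefore be checked on $\vac$. In particular $Z\mapsto Z|\gamma$ is a right action, and for $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ we have
\begin{equation}\label{eq:rel}
\begin{aligned}
Z|[\alpha,\beta]|S&=\e\bigl(-\tfrac{c}{3}\alpha\beta\bigr)\,Z|S|[\beta,-\alpha],\\
Z|[\alpha',\beta']|[\alpha,\beta]&=\e\bigl(\tfrac{c}{3}\alpha'\beta\bigr)\,Z|[\alpha+\alpha',\beta+\beta'].
\end{aligned}
\end{equation}
On reduced characters, $[\alpha,\beta]$ acts by
\begin{equation}\label{eq:transF}
F\mapsto q^{-a\alpha^{2}}z^{-2a\alpha}F(\tau,u+\alpha\tau+\beta)
\end{equation}
up to a constant factor. This factor is $1$ if $\sigma=(0,0)$ and $\alpha,\beta\in\Z$.

\subsection{Trace functions}

For a highest weight $V_{c}$-module $M$, we put
$$Z_{M}(v):=\tr_{M}o(v)z^{J_{0}}q^{L_{0}-c/24}.$$

\begin{lem}\label{lem:trace}
\begin{enumerate}
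\item The series $Z_{M}(v)$ converges normally on $\HH\times\C$ and satisfies (C1)--(C4) for $\sigma=(0,0)$.
\item If $v$ has weight at most $k$, then $\pi_{v}$ has degree at most $k$, and its part of degree $k$ is $\bar v$.
\end{enumerate}
\end{lem}

\begin{proof}
We first check (C1)--(C4) as identities of formal series. This is Zhu's recursion \cite{Zhu}, \cite{MTZ}, which we recall. Let $b$ be one of $\mathbf{L}-\frac{c}{24}\vac$, $\mathbf{J}$, $\mathbf{G}^{\pm}$, of charge $m$. We may assume that $v$ has charge $-m$. Write $Y(x^{L_{0}}b,x)=\sum b_{n}x^{-n}$, and likewise for $v$. Let $f$ be one of the basis functions occurring in (C1) or (C2), or $\zeta$. It is a power series in $q^{1/2}$ whose coefficients are rational in $e^{w/2}$ and Laurent polynomials in $z$. Let $\sum f_{n}^{\pm}e^{nw}$ be its Fourier expansion in the strip $0<\pm\operatorname{Re}w<2\pi\operatorname{Im}\tau$. The Jacobi identity gives
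$$o(b(f)v)=\sum_{n}\bigl(f^{+}_{n}b_{n}v_{-n}-(-1)^{m}f^{-}_{n}v_{-n}b_{n}\bigr),$$
and the cyclicity of the trace gives
$$\tr b_{n}v_{-n}z^{J_{0}}q^{L_{0}}=z^{m}q^{-n}\tr v_{-n}b_{n}z^{J_{0}}q^{L_{0}}.$$
The periodicity of $f$ means that $(-1)^{m}f^{-}_{n}=z^{m}q^{-n}f^{+}_{n}$. Thus all terms cancel, except that for $f=\zeta$ we have $f_{0}^{+}-f_{0}^{-}=1$, which leaves $\tr b_{0}o(v)z^{J_{0}}q^{L_{0}-c/24}$. This proves (C1)--(C4), and so $Z_{M}(v)=P_{v}\ch M$ as formal series.

The coefficients of $P_{v}$ are power series in $q^{1/2}$ which converge absolutely for $|q|<1$, $|z|=1$. So $Z_{M}(v)$ converges absolutely there. If $(h,j)$ is the highest weight, every weight $(h+n,j+m)$ of $M$ satisfies $m^{2}\leq2n$. Hence the series converges normally for all $u$, and (1) follows by analytic continuation.

At $q=0$ we have $\zeta=\frac12\coth\frac w2$ and $\psi_{\pm}=(2\sinh\frac w2)^{-1}$, so $P_{v}|_{q=0}$ has constant coefficients. The leading terms of $Z_{M}(v)=P_{v}\ch M$ give $\pi_{v}(h,j)=P_{v}|_{q=0}(h-\frac{c}{24},j)$, which proves (2).
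\end{proof}

\begin{dfn}
Let $M=\mathcal{L}_{\mu;\lambda}$, or let $M=\mathcal{L}_{\nu}$ and $\lambda=\lambda_{\nu}$. The \emph{trace function} of $M$ of spin structure $\sigma$ is
$$Z_{M}^{\sigma}:=\e(-a\lambda\eps')\,Z_{M}\big|\bigl[-\tfrac{\eps}{2},\tfrac{\eps'}{2}\bigr]\in\cC_{\sigma}.$$
We denote it by $\bT^{\sigma}_{\mu;\lambda}$ or $\bA^{\sigma}_{\nu}$, respectively.
\end{dfn}

By H.~Li's formula for spectral flow \cite{Li}, $Z_{M}^{\sigma}$ is the trace ($\eps'=0$) or supertrace ($\eps'=1$) over $M$ ($\eps=0$) or over its Ramond twist ($\eps=1$). Here the vectors of $M$ with charge in $2a\lambda+2\Z$ are taken to be even. The values at $v=\vac$ are the character functions of \cite{Sato}.

The reduced character of $\bT^{\sigma}_{\mu;\lambda}$ is $(-1)^{\eps\eps'}\chi_{\mu}e_{\lambda+\eps/2}$. Lemma \ref{lem:red} then gives
\begin{equation}\label{eq:poly}
\bT^{\sigma}_{\mu;\lambda}(v)=e_{\lambda+\eps/2}\sum_{k=0}^{N}g_{k}(\tau,u)\lambda^{k},
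\end{equation}
with $N$ and $g_{k}\in R_{\sigma}$ independent of $\lambda$. The $g_{k}$ are holomorphic on $\HH\times\C$, by Lagrange interpolation in $\lambda$.

\section{Typical one-point functions}

In this section we construct the differential operator that governs the typical modules and describe its kernel.

\subsection{A polynomial in the heat operator}

The Wronskian $\det(\Dt^{k}\chi_{\mu})$, with $0\leq k<d$ and $\mu\in K$, has no zeros on $\HH$ (cf.\ \cite{Mil}). Indeed, it is modular of weight $d(d-1)$ with a character. The leading exponents $\frac{(rp'-sp)^{2}}{4pp'}-\frac{1}{24}$ of the $\chi_{\mu}$ are distinct and add up to $d(d-1)/12$, so the valence formula applies. Hence there are unique $b_{k}\in\cO$ such that $\Dt^{d}+\sum_{k<d}b_{k}\Dt^{k}$ kills every $\chi_{\mu}$. We put
$$\sH:=\Dt+\frac{1}{4a}\Du^{2},\qquad\sW:=\sH^{d}+\sum_{k<d}b_{k}\sH^{k},\qquad\cT_{\sigma}:=\{Z\in\cC_{\sigma}\mid\sW F_{Z}=0\}.$$
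We have $\sH e_{\lambda}=0$, and $\sH(gf)=(\Dt g)f+g\sH f$ for $g\in\cO$. Thus $\sW(\chi_{\mu}e_{\lambda})=0$. Both $\sH$ and $\sW$ commute with \eqref{eq:transF}.

\subsection{Expansion in typical trace functions}

We call a series $\sum_{n}Z_{n}$ of one-point functions \emph{normally convergent} if $\sum_{n}\sup_{B}|Z_{n}(v)|<\infty$ for every $v$ and every compact $B\subset\HH\times\C$. Its sum is again a one-point function.

\begin{prp}\label{prp:typ}
Let $F\in\cO((u))$ satisfy $\sW F=0$.
\begin{enumerate}
\item We can write $F=\sum_{\mu\in K}\chi_{\mu}f_{\mu}$ uniquely with $\sH f_{\mu}=0$. The $f_{\mu}$, and hence $F$, are holomorphic on $\HH\times\C$.
\item $F$ is the reduced character of the sum of a normally convergent series $\sum_{n}c_{n}\bT^{\sigma}_{\mu_{n};\lambda_{n}}$ with $c_{n}\in\C$.
\item The first $2d$ Taylor coefficients in $u$ define a bijection from the space of all such $F$ onto $\cO^{2d}$.
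\end{enumerate}
\end{prp}

\begin{proof}
If $F=\sum\chi_{\mu}f_{\mu}$ with $\sH f_{\mu}=0$, then
$$\sH^{k}F=\sum_{\mu}(\Dt^{k}\chi_{\mu})f_{\mu}\qquad(0\leq k<d).$$
These equations determine the $f_{\mu}\in\cO((u))$, because the Wronskian is a unit. Conversely, define the $f_{\mu}$ by these equations. Applying $\sH$ to them and using $\sW F=0$, we get $\sum_{\mu}(\Dt^{k}\chi_{\mu})\sH f_{\mu}=0$ for $k<d$. Hence $\sH f_{\mu}=0$.

Let $f\in\cO((u))$ satisfy $\sH f=0$. Its lowest term shows that it has no pole. It is determined by $f_{0}:=f|_{u=0}$ and $f_{1}:=\Du f|_{u=0}$. By Lemma \ref{lem:exp} there are normally convergent expansions
$$f_{0}=\sum_{n}c_{n}q^{-a\lambda_{n}^{2}},\qquad f_{1}=\sum_{n}c'_{n}q^{-a\lambda_{n}'^{2}},$$
in which the $\lambda_{n},\lambda_{n}'$ are not real and are bounded away from $0$. Consider the series
\begin{equation}\label{eq:series}
\sum_{n}\frac{c_{n}}{2}(e_{\lambda_{n}}+e_{-\lambda_{n}})+\sum_{n}\frac{c_{n}'}{4a\lambda_{n}'}(e_{\lambda_{n}'}-e_{-\lambda_{n}'}).
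\end{equation}
Enlarging a compact subset of $\HH$ to its closed $\delta$-neighbourhood multiplies the supremum of $|q^{-a\lambda^{2}}|$ by $e^{2\pi\delta a|\lambda|^{2}}$. This factor dominates $(1+|\lambda|)^{N}e^{C|\lambda|}$ up to a constant, for any $N$ and $C$. So \eqref{eq:series} converges normally on $\HH\times\C$, and it still does so when each $e_{\lambda}$ is multiplied by a fixed polynomial in $\lambda$. Its sum is killed by $\sH$ and has the same $f_{0},f_{1}$, so it equals $f$. This proves (1). Every non-real $\lambda$ is typical, so (2) follows from \eqref{eq:poly}.

Finally, $\sW=(4a)^{-d}\Du^{2d}+\sum_{k<2d}B_{k}\Du^{k}$, where the $B_{k}$ are differential operators in $\tau$ alone. Thus $\sW F=0$ is a recursion that determines $F\in\cO[[u]]$ from $2d$ arbitrary initial coefficients. This proves (3).
\end{proof}

The series in (2) is not unique, although the $f_{\mu}$ in (1) are.

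\section{Atypical one-point functions}

In this section we show that $\cC_{\sigma}/\cT_{\sigma}$ has dimension $p(p-1)/2$ and deduce the main theorem.

\subsection{Factorization of the differential equations}

Put
$$\ell:=\prod_{\mu\in K}\Bigl(h+\frac{j^{2}}{4a}-\Delta_{\mu}\Bigr).$$

\begin{lem}\label{lem:bezout}
We have $\pi_{i}=\ell g_{i}$, where $\deg g_{1}=p-1$ and $\deg g_{2}=p$. The parts $\bar g_{1},\bar g_{2}$ of top degree satisfy
$$\dim\C[h,j]/(\bar g_{1},\bar g_{2})=p(p-1)/2.$$
\end{lem}

\begin{proof}
By Theorem \ref{thm:zhu}, $\ell$ divides $\pi_{1}$ and $\pi_{2}$. Since $\deg\ell=(p-1)(p'-1)$, Lemma \ref{lem:trace} (2) gives $\deg g_{1}\leq p-1$ and $\deg g_{2}\leq p$. Let $g:=\gcd(g_{1},g_{2})$. Each component of $\{g=0\}$ is one of the parabolas in Theorem \ref{thm:zhu}. Hence $g_{1}/g$ and $g_{2}/g$ vanish at the $p(p-1)/2$ isolated points and, being coprime, have only finitely many common zeros.

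Substitute $h=(y^{2}-j^{2})/4a-a/4$. This turns our degree into the ordinary degree in $(y,j)$. Each isolated point has two preimages, with $y=\pm ar$. So we obtain two plane curves without a common component, of degrees at most $p-1-\deg g$ and $p-\deg g$, which meet in at least $p(p-1)$ affine points. By B\'ezout's theorem, $g$ is constant, the degrees are exactly $p-1$ and $p$, and the curves do not meet at infinity.

Therefore $\bar g_{1},\bar g_{2}$ is a regular sequence. The quotient has Hilbert series
$$\frac{(1-x^{p-1})(1-x^{p})}{(1-x)(1-x^{2})},$$
whose value at $x=1$ is $p(p-1)/2$.
\end{proof}

Let $P_{i}:=(\vartheta_{\sigma}\eta^{-2})^{-1}\circ P_{\mathcal{N}_{i}}\circ\vartheta_{\sigma}\eta^{-2}\in\cD$. Then $P_{1}F_{Z}=P_{2}F_{Z}=0$ for every one-point function $Z$, formal or not.

\begin{prp}\label{prp:bound}
We have $P_{i}=Q_{i}\sW$, where $Q_{i}\in\cD$ has symbol $\bar g_{i}$. The solutions of $Q_{1}G=Q_{2}G=0$ in $\cO((u))$ form a complex vector space of dimension at most $p(p-1)/2$.
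\end{prp}

\begin{proof}
The monomials $\Du^{m}\sH^{k}$ form a basis of $\cD$ as a left $R_{\sigma}$-module, and $\sW$ is monic in $\sH$. So we can write
$$P_{i}=Q_{i}\sW+\sum_{m\geq0}\sum_{k<d}r_{m,k}\Du^{m}\sH^{k},\qquad r_{m,k}\in R_{\sigma}.$$
Both $P_{i}$ and $\sW$ kill $\chi_{\mu}e_{\lambda}$ for all $\mu\in K$ and all non-real $\lambda$. Hence $\sum r_{m,k}(2a\lambda)^{m}\Dt^{k}\chi_{\mu}=0$ for these $\mu$ and $\lambda$. As the Wronskian is a unit, all $r_{m,k}$ vanish. By Lemmas \ref{lem:trace} (2) and \ref{lem:bezout}, the symbol of $P_{i}$ is $(h+j^{2}/4a)^{d}\bar g_{i}$. The symbol of $\sW$ is $(h+j^{2}/4a)^{d}$, so that of $Q_{i}$ is $\bar g_{i}$.

By Lemma \ref{lem:bezout} and induction on the degree, $\cD/(\cD Q_{1}+\cD Q_{2})$ is generated over $R_{\sigma}$ by $N:=p(p-1)/2$ elements. Let $G_{0},\dots,G_{N}$ be solutions. Then there are $c_{n}$ in the fraction field of $\cO((u))$, not all zero, such that $\sum_{n}c_{n}PG_{n}=0$ for all $P\in\cD$. Choose such a relation with the fewest non-zero $c_{n}$, and with one of them equal to $1$. Applying $\Dt$ or $\Du$ shows that the derivatives of the $c_{n}$ form a shorter relation, so they vanish. Thus the $c_{n}$ are complex numbers, and $\sum c_{n}G_{n}=0$.
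\end{proof}

\subsection{The index}

For $Z\in\cC_{\sigma}$ and $(\alpha,\beta)\in\Gamma_{\sigma}$, we define the \emph{index}
$$I_{Z}(\alpha,\beta):=\e\bigl(\tfrac{c}{6}\alpha u\bigr)Z(\vac;\tau,u)\big|_{u=\alpha\tau+\beta}\in\cO.$$
It is a twisted Witten index. By Proposition \ref{prp:typ} (1), it vanishes for $Z\in\cT_{\sigma}$. Substitution in the definitions gives
\begin{align}
I_{Z|\gamma}\bigl((\alpha,\beta)\gamma\bigr)(\tau)&=I_{Z}(\alpha,\beta)(\gamma\tau),\label{eq:Imod}\\
I_{Z|[\alpha',\beta']}(\alpha,\beta)&=\e\bigl(\tfrac{c}{6}(\alpha'\beta-\alpha\beta'-\alpha'\beta')\bigr)I_{Z}(\alpha+\alpha',\beta+\beta').\label{eq:Itr}
\end{align}

\begin{lem}\label{lem:index}
The index $I_{\nu}$ of $\bA^{0,0}_{\nu}$ is
\begin{equation}\label{eq:Inu}
I_{\nu}(\alpha,\beta)=(-1)^{\alpha+\frac12+s}\,\e\bigl(\tfrac{c}{6}\alpha\beta+a\beta(\alpha_{1}+\alpha_{2})\bigr)(\delta_{\alpha\equiv\alpha_{1}}-\delta_{\alpha\equiv\alpha_{2}}),
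\end{equation}
where the congruences are modulo $p$. For every $\sigma$, the indices of the $\bA^{\sigma}_{\nu}$ with $\nu\in\sS$ are linearly independent, constant in $\tau$, and periodic under $4p\Z^{2}$.
\end{lem}

\begin{proof}
By the product formula, the value of $\vartheta_{0,0}(u)/(1+zq^{-\alpha})$ at $u=\alpha\tau+\beta$ is $(-1)^{\alpha+\frac12}q^{-\alpha^{2}/2}\eta^{3}$. Only the term of \eqref{eq:A} with this $\alpha$ contributes to the index. The powers of $q$ cancel, because $\frac c6=\frac12-a$. This gives \eqref{eq:Inu}.

Fix $\alpha$. By Lemma \ref{lem:S}, the $\nu\in\sS$ with $I_{\nu}(\alpha,\cdot)\neq0$ correspond to the subsets $\{\alpha,\alpha'\}$ modulo $p$. For these, $I_{\nu}(\alpha,\cdot)$ is an eigenfunction of $\beta\mapsto\beta+1$ with eigenvalue $\e(\frac c6\alpha+a\alpha+a\alpha')$. These eigenvalues are distinct, which proves the independence for $\sigma=(0,0)$. The other claims follow from \eqref{eq:Inu} and \eqref{eq:Itr}.
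\end{proof}

\subsection{Completeness of the trace functions}

We can now prove the main theorem.

\begin{theom}\label{thm:main}
For every spin structure $\sigma$ the following hold.
\begin{enumerate}
\item We have $\cC_{\sigma}=\cT_{\sigma}\oplus\bigoplus_{\nu\in\sS}\C\bA^{\sigma}_{\nu}$.
\item The space $\cT_{\sigma}$ is the kernel of the index, and it consists exactly of the sums of normally convergent series $\sum_{n}c_{n}\bT^{\sigma}_{\mu_{n};\lambda_{n}}$.
\item Setting $u=0$ gives an isomorphism $\cC_{\sigma}\to\cC^{0}_{\sigma}$.
\end{enumerate}
In particular, every one-point function is a normally convergent series of trace functions of simple modules.
\end{theom}

\begin{proof}
By Lemma \ref{lem:index}, the $\bA^{\sigma}_{\nu}$ with $\nu\in\sS$ are linearly independent modulo $\cT_{\sigma}$. So the images under $\sW$ of their reduced characters are $p(p-1)/2$ independent solutions of $Q_{1}G=Q_{2}G=0$. By Proposition \ref{prp:bound} they form a basis of the solutions in $\cO((u))$.

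Let $Z$ be a formal one-point function. Then $\sW F_{Z}$ is such a solution. After subtracting a linear combination of the $\bA^{\sigma}_{\nu}$, we may therefore assume that $\sW F_{Z}=0$. By Proposition \ref{prp:typ} (2), a normally convergent series of typical trace functions has the same reduced character as $Z$. By Lemma \ref{lem:red}, $Z$ is the Taylor expansion of its sum.

Applying this to the Taylor expansions of elements of $\cC_{\sigma}$, we obtain (1) and (2). We have also shown that every formal one-point function comes from $\cC_{\sigma}$. Together with Lemma \ref{lem:formal} this gives (3).
\end{proof}

\begin{rem}
In \cite{Zhu} and \cite{DZ}, the analogues of (C1) and (C2) are imposed for all vectors of the algebra, not only for the generators. Trace functions satisfy these further identities by Zhu's recursion, and the identities pass to limits. By Theorem \ref{thm:main}, the stronger axioms define the same space $\cC^{0}_{\sigma}$.
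\end{rem}

\section{Modular transformation law}

\subsection{Decomposition of the representation}

For $Z\in\cC_{\sigma}$ and $k\geq0$, put
$${\sf z}_{k}(Z):=Z(J[-1]^{k}\vac;\tau,0)\in\cO.$$
Let $\cO_{k}$ be $\cO$ with the action $f\mapsto\sj^{-k}f(\gamma\tau)$. We define
$$\cF_{\sigma}:=\{Z\in\cC_{\sigma}\mid{\sf z}_{k}(Z)=0\text{ for }\eps\eps'\leq k<\eps\eps'+2d\}.$$

\begin{theom}\label{thm:split}
\begin{enumerate}
\item We have $\cC_{\sigma}=\cF_{\sigma}\oplus\cT_{\sigma}$ and $\dim\cF_{\sigma}=p(p-1)/2$. Moreover $\cF_{\sigma}|\gamma=\cF_{\sigma\gamma}$ and $\cT_{\sigma}|\gamma=\cT_{\sigma\gamma}$ for all $\gamma\in\SL$.
\item The ${\sf z}_{k}$ give isomorphisms of $\SL$-modules
$$\cT_{1,1}\cong\bigoplus_{k=1}^{2d}\cO_{k},\qquad\cT_{0,0}\oplus\cT_{0,1}\oplus\cT_{1,0}\cong\bigoplus_{k=0}^{2d-1}\cO_{k}\otimes\C^{3},$$
where $\C^{3}$ is the permutation representation on these three spin structures.
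\item The index embeds $\bigoplus_{\sigma}\cF_{\sigma}$ into the permutation representation on $(\frac12\Z/4p\Z)^{2}$. In particular, $\bigoplus_{\sigma}\cF_{\sigma}$ is unitary and factors through ${\sf SL}(2,\Z/8p\Z)$.
\end{enumerate}
\end{theom}

\begin{proof}
By (C4), $\Du^{k}Z(\vac)=Z(J(\zeta)^{k}\vac)$. By \eqref{eq:comm}, $J(\zeta)^{k}\vac$ is $J[-1]^{k}\vac$ plus an $\cO$-linear combination of the $J[-1]^{m}\vac$ with $m<k$. So the ${\sf z}_{k}(Z)$ are related to the Taylor coefficients of $Z(\vac)$ by an invertible triangular matrix over $\cO$.

If $Z\in\cT_{\sigma}$, then $F_{Z}\in\cO[[u]]$, and $Z(\vac)$ is $u^{\eps\eps'}F_{Z}$ times a fixed unit of $\cO[[u]]$. By Proposition \ref{prp:typ}, the ${\sf z}_{k}$ with $\eps\eps'\leq k<\eps\eps'+2d$ therefore define a bijection $\cT_{\sigma}\to\cO^{2d}$. Hence $\cC_{\sigma}=\cF_{\sigma}\oplus\cT_{\sigma}$, and Theorem \ref{thm:main} gives the dimension of $\cF_{\sigma}$.

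The definition of the action gives ${\sf z}_{k}(Z|\gamma)(\tau)=\sj^{-k}{\sf z}_{k}(Z)(\gamma\tau)$, and the spin structure $(1,1)$ is fixed by $\SL$. So $\cF_{\sigma}|\gamma=\cF_{\sigma\gamma}$. Theorem \ref{thm:main} (2) and \eqref{eq:Imod} give $\cT_{\sigma}|\gamma=\cT_{\sigma\gamma}$. This proves (1) and (2). Part (3) follows from \eqref{eq:Imod}, Lemma \ref{lem:index}, and Theorem \ref{thm:main}.
\end{proof}

\begin{dfn}
We denote by $\widehat{\bA}^{\sigma}_{\nu}$ the projection of $\bA^{\sigma}_{\nu}$ to $\cF_{\sigma}$ along $\cT_{\sigma}$.
\end{dfn}

Thus $\widehat{\bA}^{\sigma}_{\nu}-\bA^{\sigma}_{\nu}$ is a normally convergent series of typical trace functions, and the $\widehat{\bA}^{\sigma}_{\nu}$ with $\nu\in\sS$ form a basis of $\cF_{\sigma}$.

\subsection{The $S$-transformation with insertions}

For $\nu=(r,s;\theta)$, $\nu'=(r',s';\theta')$, and $\mu'=(r',s')\in K$, we put $\omega:=\pi(r'+s'/a)$ and
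\begin{align*}
S_{(r,s),\mu'}&:=\sqrt{\tfrac{8}{pp'}}\,(-1)^{1+rs'}\sin(\pi arr')\sin(s\omega),\\
S^{aa}_{\nu,\nu'}&:=(-1)^{s+s'}\,\frac{2}{p}\sin(\pi arr')\,e^{\pi ia(r-2\theta-1)(r'-2\theta'-1)},\\
S^{at}_{\nu,\mu'}(x)&:=(-1)^{1+rs'}\,\frac{2}{p}\sin(\pi arr')\,\frac{e^{2\pi x}\sin(s\omega)+\sin((s+1)\omega)}{\cosh(2\pi x)+\cos\omega}\,e^{-4\pi a\lambda_{\nu}x},\\
\varphi_{\sigma}(\lambda,\lambda')&:=i^{-\eps\eps'}\e\bigl(a(\lambda\eps'+\lambda'\eps+\tfrac12\eps\eps')\bigr).
\end{align*}
The first is the $S$-matrix of the Virasoro minimal model. Note that $\omega\notin\pi\Z$ and $\sigma S=(\eps',\eps)$.

\begin{theom}\label{thm:S}
The following identities hold when both sides are evaluated on any $v\in L_{c}$:
\begin{align}
\bT^{\sigma}_{\mu;\lambda}|S&=\sqrt{2a}\sum_{\mu'\in K}\int_{\R}\varphi_{\sigma}(\lambda,ix)S_{\mu,\mu'}e^{-4\pi a\lambda x}\,\bT^{\sigma S}_{\mu';ix}\,\mathrm{d}x,\label{eq:ST}\\
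\bA^{\sigma}_{\nu}|S&=\sum_{\nu'\in\sS}\varphi_{\sigma}(\lambda_{\nu},\lambda_{\nu'})S^{aa}_{\nu,\nu'}\,\bA^{\sigma S}_{\nu'}\label{eq:SA}\\
&\qquad+\sum_{\mu'\in K}\int_{\R}\varphi_{\sigma}(\lambda_{\nu},ix)S^{at}_{\nu,\mu'}(x)\,\bT^{\sigma S}_{\mu';ix}\,\mathrm{d}x,\notag\\
\widehat{\bA}^{\sigma}_{\nu}|S&=\sum_{\nu'\in\sS}\varphi_{\sigma}(\lambda_{\nu},\lambda_{\nu'})S^{aa}_{\nu,\nu'}\,\widehat{\bA}^{\sigma S}_{\nu'}.\label{eq:Shat}
\end{align}
\end{theom}

The proof is given in Appendix \ref{app:C}. For $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ we have $Z_{M}^{\sigma}|T=\e(h-\frac{c}{24})Z_{M}^{\sigma T}$, where $h$ is the $L_{0}$-eigenvalue of an even vector in the module traced over. By Theorem \ref{thm:split}, $\widehat{\bA}^{\sigma}_{\nu}$ obeys the same $T$-law as $\bA^{\sigma}_{\nu}$.

\begin{ex}\label{ex:32}
Let $(p,p')=(3,2)$ and $\sigma=(0,0)$, which we omit. Then $K=\{(1,1)\}$, $\chi_{1,1}=1$, and $\sW=\sH$. For the vacuum module, \eqref{eq:SA} and \eqref{eq:Shat} read
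\begin{align*}
\sqrt3\,\bA_{1,0;0}|S&=\bA_{1,0;0}-\bA_{1,1;-1}-\bA_{2,0;0}+\int_{\R}\frac{\bT_{1,1;ix}}{\cosh(2\pi x)}\,\mathrm{d}x,\\
\sqrt3\,\widehat{\bA}_{1,0;0}|S&=\widehat{\bA}_{1,0;0}-\widehat{\bA}_{1,1;-1}-\widehat{\bA}_{2,0;0}.
\end{align*}
The reduced character of $\widehat{\bA}_{\nu}$ is
$$A_{\nu}-\sum_{m=0}^{1}\sum_{k\geq0}\frac{(2\pi iu)^{2k+m}}{(2k+m)!}\bigl(-\tfrac83\Dt\bigr)^{k}\bigl(\Du^{m}A_{\nu}|_{u=0}\bigr).$$
\end{ex}

\begin{rem}\label{rem:sign}
For $v=\vac$, \eqref{eq:ST} and \eqref{eq:SA} are the formulas of \cite[\S3.2, \S4.4]{Sato}, except that the integral in \eqref{eq:SA} has the opposite sign in the arXiv version of that paper. The sign can be checked in Example \ref{ex:32}. For $u=0$ and $\tau\to i\infty$ along the imaginary axis, the left-hand side is positive and the integral dominates the right-hand side.
\end{rem}

\subsection{Incompatibility with spectral flow}

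The integral term cannot be removed in a way that respects the whole Jacobi group.

\begin{theom}\label{thm:sharp}
Let $p'\geq2$. Then no non-zero finite-dimensional subspace of $\bigoplus_{\sigma}\cC_{\sigma}$ is stable under both $[1,0]$ and $[0,1]$. In particular, none is stable under both $S$ and $[0,1]$.
\end{theom}

This is also proved in Appendix \ref{app:C}.

\appendix

\section{Proofs of the covariance and extension lemmas}\label{app:A}

\subsection{Proof of Lemma \ref{lem:cov}}

By \eqref{eq:comm}, conjugation by $e^{\kappa J[1]}$ acts by
\begin{equation}\label{eq:gauge}
\begin{gathered}
G^{\pm}(f)\mapsto G^{\pm}(e^{\pm\kappa w}f),\qquad J(f)\mapsto J(f)+\tfrac{c\kappa}{3}\Res f,\\
L(f)\mapsto L(f)+\kappa J(f)+\tfrac{c\kappa^{2}}{6}\Res f.
\end{gathered}
\end{equation}
Take $\kappa=\alpha$. Multiplication by $e^{\pm\alpha w}$ maps $\cE^{\pm}_{\sigma'}$ at $u$ to $\cE^{\pm}_{\sigma}$ at $u+\alpha\tau+\beta$. So $Z|[\alpha,\beta]$ satisfies (C1) and (C2). Since $\Res\zeta=1$, \eqref{eq:gauge} and the chain rule give (C3) and (C4).

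Next put $\kappa:=-\gamma_{3}u$ and $g:=e^{\kappa J[1]}\sj^{-L[0]}$. Conjugation by $\sj^{-L[0]}$ replaces $f(w)$ by $f(\sj w)$, and multiplies $J,G^{\pm},L$ by $1,\sj^{-1/2},\sj^{-1}$, respectively. The substitution maps $\cE$ at $\tau$ to $\cE$ at $\gamma\tau$, which gives (C1) for $Z|\gamma$.

Let $f\in\cE^{\pm}_{\sigma\gamma}$ at $(\tau,u)$. Under the periods $2\pi i$ and $2\pi i\gamma\tau$, the function $f(\sj w)$ has multipliers $z^{\pm\gamma_{3}}$ and $z^{\pm\gamma_{1}}$, times the signs belonging to $\sigma$. Since $\gamma_{1}-\gamma_{3}\,\gamma\tau=\sj^{-1}$, the function $e^{\pm\kappa w}f(\sj w)$ lies in $\cE^{\pm}_{\sigma}$ at $(\gamma\tau,u/\sj)$. This gives (C2).

Write $\tilde\zeta$ for $\zeta$ at $\gamma\tau$. Comparing poles, periods, and parity, we find $\zeta(\sj w)=\sj^{-1}\tilde\zeta(w)-\frac{\gamma_{3}}{2\pi i}w$. Hence
\begin{align*}
gJ(\zeta)g^{-1}&=\frac{1}{\sj}J(\tilde\zeta)-\frac{\gamma_{3}}{2\pi i}J[1]-\frac{c\gamma_{3}u}{3\sj},\\
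gL(\zeta)g^{-1}&=\frac{1}{\sj^{2}}L(\tilde\zeta)-\frac{\gamma_{3}u}{\sj^{2}}J(\tilde\zeta)-\frac{\gamma_{3}}{2\pi i\,\sj}\bigl(L[0]+\kappa J[1]\bigr)+\frac{c\gamma_{3}^{2}u^{2}}{6\sj^{2}}.
\end{align*}
These are exactly the terms obtained by applying $\Du$ and $\Dt$ to $(Z|\gamma)(v)$. In each line, the terms with $\tilde\zeta$ come from the arguments $(\gamma\tau,u/\sj)$, the next term comes from $g$, and the last comes from the exponential factor. This gives (C3) and (C4).
\qed

\subsection{Proof of Lemma \ref{lem:formal}}

Let $Z_{0}\in\cC^{0}_{\sigma}$, extended linearly over $\cO$ and termwise to series in $t:=2\pi iu$. Put $U:=e^{tJ(\zeta)}$. Condition (C4) forces $Z(v):=Z_{0}(Uv)$, and this $Z$ satisfies (C4).

For $f\in\cE$, \eqref{eq:comm} and the vanishing of residues on $\cE$ give
$$UJ(f)U^{-1}=J(f),\qquad UL(f)U^{-1}=L(f)+tJ(\zeta'f).$$
This proves (C1). Next, $UG^{\pm}(f)U^{-1}=G^{\pm}(e^{\pm t\zeta}f)$. If $f$ is $\psi_{\pm}$ or one of its derivatives, the factor $e^{\pm t\zeta}$ cancels the multiplier $z^{\pm1}$. So every coefficient of $e^{\pm t\zeta}f$ as a series in $t$ lies in $\cE^{\pm}_{\sigma}$ at $u=0$. This proves (C2).

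Finally put $\nabla:=\Dt+L(\zeta)$, so that $\Dt Z_{0}(x)=Z_{0}(\nabla x)$ for $x\in L_{c}\otimes\cO$. We have $[\nabla,J(\zeta)]=J(f)$ with $f:=\Dt\zeta-\zeta\zeta'$. Differentiating the quasi-periodicity of $\zeta$ in $\tau$ shows that $\Dt\zeta$ changes by $-\zeta'$ under $w\mapsto w+2\pi i\tau$, as does $\zeta\zeta'$. Thus $f\in\cE$, and $J(f)$ commutes with $J(\zeta)$. It follows that $\nabla U=U\nabla+tJ(f)U$. Applying $Z_{0}$ gives (C3).
\qed

\section{Exponential series on the upper half plane}

Expansions of holomorphic functions on convex domains into exponential series are due to A.~F.~Leont'ev \cite{Le}. We give a direct proof of the version that we use.

\begin{lem}\label{lem:exp}
Every $f\in\cO$ is the sum of a series $\sum_{n}c_{n}q^{\xi_{n}}$, with $\xi_{n}\in\C\setminus\R$ and $|\xi_{n}|\geq1$, that converges normally on compact subsets of $\HH$.
\end{lem}

\begin{proof}
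Write $\|\cdot\|_{B}$ for the supremum norm on $B$. By an exponential sum we mean a finite sum $\sum c_{n}q^{\xi_{n}}$ with $\xi_{n}$ as in the statement. Its \emph{mass} on $B$ is $\sum|c_{n}|\|q^{\xi_{n}}\|_{B}$.

Let $B\subset B'$ be closed discs with the same centre $\tau_{0}$. In the coordinate $y:=2\pi i(\tau-\tau_{0})$, let their radii be $\rho<\rho'$. We have
$$y^{k}=\frac{k!}{2\pi i}\oint_{|\xi|=1+k/\rho}e^{\xi y}\,\frac{\mathrm{d}\xi}{\xi^{k+1}}.$$
The Riemann sums with non-real nodes converge locally uniformly on $\C$. Their mass on $B$ is at most
$$k!\,(1+k/\rho)^{-k}e^{\rho+k}\leq e^{\rho+1}(k+1)\rho^{k}.$$
By Cauchy's estimates, every polynomial $P$ is therefore a locally uniform limit of exponential sums of mass at most $C\|P\|_{B'}$ on $B$, where $C:=e^{\rho+1}\sum_{k}(k+1)(\rho/\rho')^{k}\geq1$.

Choose such pairs $B_{n}\subset B_{n}'\subset\HH$, with constants $C_{n}$, so that the $B_{n}$ increase and exhaust $\HH$. Put $f_{1}:=f$. Polynomials are dense in $\cO$. So we can successively find exponential sums $E_{n}$ of mass at most $C_{n}\|f_{n}\|_{B_{n}'}+2^{-n}$ on $B_{n}$, such that $f_{n+1}:=f_{n}-E_{n}$ satisfies $C_{n+1}\|f_{n+1}\|_{B_{n+1}'}\leq2^{-n-1}$. For $n\geq2$ the mass of $E_{n}$ on $B_{n}$ is at most $2^{1-n}$, and $f=\sum_{n}E_{n}$.
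\end{proof}

\section{Proof of the modular transformation law}\label{app:C}

We characterize the integral term by two difference equations, as in the classical theory of the Mordell integral (cf.\ \cite[Chapter 1]{Zw}). Except in \S\ref{sec:other}, we take $\sigma=(0,0)$ and identify one-point functions with their reduced characters. By Proposition \ref{prp:typ}, the space $\cT:=\cT_{0,0}$ is then the whole kernel of $\sW$. In particular it contains $\chi_{\mu}e_{\lambda}$ for every $\lambda\in\C$.

\subsection{Difference equations}

From \eqref{eq:A} we obtain, for all $s\in\Z$,
\begin{equation}\label{eq:rec}
A_{r,s;\theta}+A_{r,s-1;\theta}=\chi_{r,s}\,e_{\lambda_{r,s}-\theta}.
\end{equation}
This is the analogue of the short exact sequences used in \cite{CR}. We also have
$$A_{\nu}|[0,1]=\e(2a\lambda_{\nu})A_{\nu},\qquad A_{r,s;\theta}|[1,0]=A_{r,s;\theta+1},\qquad A_{r,s;\theta+p}=A_{r,s+2p';\theta}.$$
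Since $2ap\lambda_{\nu}\in\Z$, it follows that
\begin{equation}\label{eq:diff}
A_{\nu}|[0,p]=A_{\nu},\qquad A_{\nu}-A_{\nu}|[p,0]=\sum_{k=1}^{2p'}(-1)^{k-1}\chi_{r,s+k}\,e_{\lambda_{\nu}-k/2a}.
\end{equation}
For a positive integer $N$, let $\mathcal{U}_{N}$ be the span of the $\chi_{\mu}e_{\lambda}$ with $\mu\in K$ and $-N\leq\lambda<0$.

\begin{lem}\label{lem:flow}
For $\nu\in\sS$ there is $\nu'\in\sS$ such that $A_{\nu}|[1,0]\in\pm A_{\nu'}+\mathcal{U}_{1}$.
\end{lem}

\begin{proof}
The parameter $\lambda$ of $A_{r,s;\theta+1}$ lies in $[-1,\frac{1}{2a})$. As long as it is negative, we use \eqref{eq:rec} to lower $s$ by one. This raises $\lambda$ by $\frac1{2a}$ and produces an element of $\mathcal{U}_{1}$. We end with $0\leq2a\lambda<1$. Up to sign, \eqref{eq:A} depends only on $\lambda$ and on $\{\alpha_{1},\alpha_{2}\}\bmod p$, and $2a\lambda\equiv a(\alpha_{1}+\alpha_{2})\bmod\Z$. Now apply Lemma \ref{lem:S}.
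\end{proof}

\begin{lem}\label{lem:window}
Let $E\in\cT$ satisfy $E|[0,p]=E$ and $E|[N,0]-\kappa E\in\mathcal{U}_{N}$, where $|\kappa|=1$. Then $E=0$.
\end{lem}

\begin{proof}
Write $E=\sum\chi_{\mu}f_{\mu}$ as in Proposition \ref{prp:typ}. Each $f_{\mu}$ is entire in $u$, has period $p$, and is killed by $\sH$. So it has a convergent Fourier expansion $\sum c_{\lambda}e_{\lambda}$ over $\lambda\in\frac{1}{2p'}\Z$, with $c_{\lambda}\in\C$. Since $|q^{-a\lambda^{2}}|\geq1$, we have $c_{\lambda}\to0$ as $|\lambda|\to\infty$.

The hypothesis gives $c_{\lambda+N}=\kappa c_{\lambda}$ unless $-N\leq\lambda<0$. Thus $|c_{\lambda}|$ is constant along $\lambda+N\Z_{\geq0}$ if $\lambda\geq0$, and along $\lambda-N\Z_{\geq0}$ if $\lambda<0$. Hence all $c_{\lambda}$ vanish.
\end{proof}

\subsection{The discrete part}

We claim that
\begin{equation}\label{eq:disc}
A_{\nu}|S-\sum_{\nu'\in\sS}S^{aa}_{\nu,\nu'}A_{\nu'}\in\cT.
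\end{equation}
By Theorem \ref{thm:main} (2) and \eqref{eq:Imod}, it suffices to show that $\sum_{\nu'}S^{aa}_{\nu,\nu'}I_{\nu'}(\alpha,\beta)=I_{\nu}(-\beta,\alpha)$. We have
$$S^{aa}_{\nu,\nu'}=\frac{(-1)^{s+s'}}{ip}\Bigl(\e\bigl(a(\alpha_{1}\alpha_{1}'+\alpha_{2}\alpha_{2}')\bigr)-\e\bigl(a(\alpha_{1}\alpha_{2}'+\alpha_{2}\alpha_{1}')\bigr)\Bigr).$$
By \eqref{eq:Inu}, the product $S^{aa}_{\nu,\nu'}I_{\nu'}(\alpha,\beta)$ is unchanged if $\alpha_{1}'$ and $\alpha_{2}'$ are exchanged, or if one of them is shifted by $p$. By Lemma \ref{lem:S} we may therefore put $\alpha_{1}'=\alpha$ and sum over all $\alpha_{2}'$ modulo $p$; the term $\alpha_{2}'\equiv\alpha$ contributes $0$. The two geometric sums give
$$i(-1)^{\alpha+\frac12+s}\,\e\bigl((1-\tfrac c6)\alpha\beta+a\alpha(\alpha_{1}+\alpha_{2})\bigr)(\delta_{-\beta\equiv\alpha_{1}}-\delta_{-\beta\equiv\alpha_{2}}).$$
This equals $I_{\nu}(-\beta,\alpha)$, because $i(-1)^{\alpha+\frac12}\e(\alpha\beta)=(-1)^{\frac12-\beta}$ for $\alpha,\beta\in\Z+\frac12$.

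\subsection{The continuous part}

We have $\chi_{r,s}(-1/\tau)=\sum_{\mu'}S_{(r,s),\mu'}\chi_{\mu'}(\tau)$. For $1\leq s\leq p'-1$ this is the standard formula (see \cite[\S3.1]{Sato}). It extends to all $s\in\Z$, since both sides are odd and $2p'$-periodic in $s$. Together with the Gaussian integral and the transformation laws of $\vartheta_{0,0}$ and $\eta$, it gives
\begin{equation}\label{eq:gauss}
(\chi_{r,s}e_{\lambda})|S=\sqrt{2a}\sum_{\mu'\in K}\int_{\R}S_{(r,s),\mu'}e^{-4\pi a\lambda x}\chi_{\mu'}e_{ix}\,\mathrm{d}x.
\end{equation}
For $\nu=(r,s;\theta)$ with any $s\in\Z$, put
$$R_{\nu}:=\sum_{\mu'\in K}\int_{\R}S^{at}_{\nu,\mu'}(x)\chi_{\mu'}e_{ix}\,\mathrm{d}x\in\cT.$$
The identity $\sin((s+1)\omega)+\sin((s-1)\omega)=2\cos\omega\sin(s\omega)$ and \eqref{eq:gauss} give
$$R_{r,s;\theta}+R_{r,s-1;\theta}=(\chi_{r,s}e_{\lambda_{r,s}-\theta})|S.$$
Increasing $s$ by $2p'$ multiplies the integrand by $e^{4\pi p'x}$, and so does $[0,-p]$. Thus $R_{r,s+2p';\theta}=R_{r,s;\theta}|[0,-p]$. By \eqref{eq:diff} and \eqref{eq:rel},
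\begin{equation}\label{eq:R1}
R_{\nu}-R_{\nu}|[0,-p]=(A_{\nu}-A_{\nu}|[p,0])|S=A_{\nu}|S-A_{\nu}|S|[0,-p].
\end{equation}

Put $\kappa:=\e(2a\lambda_{\nu})$. We have $e_{ix}|[1,0]=e_{i(x+i)}$ and $S^{at}_{\nu,\mu'}(x)=\kappa S^{at}_{\nu,\mu'}(x+i)$. So $R_{\nu}|[1,0]$ is $\kappa$ times the integral defining $R_{\nu}$, taken along $\R+i$. The poles between the two contours are simple and lie on the open segment from $0$ to $i$. By the residue theorem,
\begin{equation}\label{eq:R2}
R_{\nu}|[1,0]-\kappa R_{\nu}\in\mathcal{U}_{1}.
\end{equation}

Now let $E:=A_{\nu}|S-\sum_{\nu'}S^{aa}_{\nu,\nu'}A_{\nu'}-R_{\nu}$. It lies in $\cT$ by \eqref{eq:disc}, and $E|[0,p]=E$ by \eqref{eq:diff} and \eqref{eq:R1}. By \eqref{eq:rel}, $A_{\nu}|S|[1,0]=\kappa A_{\nu}|S$. Lemma \ref{lem:flow} and \eqref{eq:R2} then show that $E|[1,0]-\kappa E$ lies in $\mathcal{U}_{1}+\sum_{\nu'\in\sS}\C A_{\nu'}$. As it also lies in $\cT$, it lies in $\mathcal{U}_{1}$. Lemma \ref{lem:window} gives $E=0$.

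\subsection{Conclusion of the proof of Theorem \ref{thm:S}}\label{sec:other}

By \eqref{eq:poly} and the Gaussian decay of $e_{ix}$, the integrals in \eqref{eq:ST} and \eqref{eq:SA} converge locally uniformly for every $v$ and define elements of $\cT_{\sigma S}$. For $\sigma=(0,0)$ we have just shown that the two sides of each identity have the same reduced character. They are therefore equal, by Lemma \ref{lem:red}.

Let $\sigma$ be arbitrary, and let $M$ be a simple module with parameter $\lambda$. From $Z_{M}|[0,1]=\e(2a\lambda)Z_{M}$ and \eqref{eq:rel} we get
$$Z_{M}^{\sigma}|S=\e\bigl(a\lambda\eps'-\tfrac{c}{12}\eps\eps'\bigr)\,Z_{M}|S\big|\bigl[-\tfrac{\eps'}{2},\tfrac{\eps}{2}\bigr].$$
For $M'$ with parameter $\lambda'$, we have $Z_{M'}|[-\frac{\eps'}{2},\frac{\eps}{2}]=\e(a\lambda'\eps)Z_{M'}^{\sigma S}$. The product of the two scalars is $\varphi_{\sigma}(\lambda,\lambda')$. This proves \eqref{eq:ST} and \eqref{eq:SA}. Projecting \eqref{eq:SA} to $\cF_{\sigma S}$ and using Theorem \ref{thm:split} (1), we obtain \eqref{eq:Shat}.
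\qed

\subsection{Proof of Theorem \ref{thm:sharp}}

Suppose that such a subspace exists. The operators $[1,0]$ and $[0,1]$ preserve each $\cC_{\sigma}$, and they commute with the half-integral translations up to scalars. So we may assume that the subspace lies in $\cC_{0,0}$. By \eqref{eq:rel}, $[p,0]$ and $[0,p]$ commute, so they have a common eigenvector $F\neq0$.

If $F\in\cT$, then $F$ is entire in $u$. By \eqref{eq:transF} and the argument principle, for generic $\tau$ it has $-2pp'$ zeros modulo $p\Z+p\tau\Z$, which is absurd. So $F\notin\cT$. By \eqref{eq:diff} both operators act trivially on $\cC_{0,0}/\cT$, and so both eigenvalues are $1$.

Write $F=\sum_{\nu\in\sS}c_{\nu}A_{\nu}+E$ with $E\in\cT$. Then $E|[0,p]=E$, and
$$E|[p,0]-E=\sum_{\nu\in\sS}c_{\nu}\sum_{k=1}^{2p'}(-1)^{k-1}\chi_{r,s+k}\,e_{\lambda_{\nu}-k/2a}\in\mathcal{U}_{p}.$$
By Lemma \ref{lem:window}, $E=0$, so the double sum vanishes. The number $\lambda_{\nu}-k/2a$ determines $k$ and $\lambda_{\nu}$. In turn $\lambda_{\nu}$ determines $\alpha_{1}+\alpha_{2}\in[0,p)$, and hence $s$ and the parity of $r$.

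Fix a value of $\lambda_{\nu}$ and take $k\equiv1-s\pmod{2p'}$. We obtain $\sum c_{\nu}\chi_{r,1}=0$, where the $r$ are distinct and of equal parity. Since $p'\geq2$, the series $\chi_{r,1}$ is non-zero, with leading exponent $\frac{(rp'-p)^{2}}{4pp'}-\frac1{24}$. Two of these exponents agree only if $(r+r')p'=2p$. This forces $p'=2$ and $r+r'=p$ odd, which the parity excludes. So all $c_{\nu}$ vanish and $F=0$, a contradiction.

The last assertion of the theorem follows because $[1,0]$ is conjugate to $[0,1]$ under $S$, by \eqref{eq:rel}.
\qed

\end{document}
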